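\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newtheorem{de}{Definition}[subsection]
\newtheorem{theo}{Theorem}[section]
\newtheorem{properties}[theo]{Properties}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]

\title{Reversal of pest invasions by generalist predators:\\ a short proof without traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
A generalist predator can drive back an invading prey even if the prey has no Allee effect. Madec, Casas, Barles and Suppo proved this for a reaction-diffusion system with logistic growth and a type II functional response. They found two thresholds for the handling time: the prey dies out below the first and invades above the second. Their proof relies on the existence and global stability of bistable traveling waves.

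We prove the same theorem without this theory. The two thresholds come from one application of the intermediate value theorem. Extinction and invasion come from one elementary lemma, in which a bump is moved slowly underneath the solution. The only results quoted are well-posedness and the weak maximum principle.

We also prove the accompanying statements on the system without space, and on the monotonicity and limits of the thresholds.\par}

\section{Introduction}

\subsection{Control of an invasion by a generalist predator}

Whether natural enemies can reverse the spread of a pest is a basic question of biological control. For specialist predators, \citet{OL} showed that reversal depends on a strong Allee effect in the prey. Generalists differ in that they are already present ahead of the invasion. The simulations of \citet{Fagan} and \citet{Magal} suggested that they can push back a prey with logistic growth. The corresponding model without space was analyzed by \citet{Magal} and later by \citet{SW}.

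\citet{MCBS} gave rigorous conditions for extinction and for invasion in terms of the encounter rate $E$ and the handling time $h$. They bound the predator density between two constants, which places the prey density between the solutions of two scalar equations. The fate of these solutions is then deduced from the theory of bistable waves \citep{FM}: a wave exists, and it attracts all front-like solutions. This is a substantial theorem, also in the variational proof of \citet{GR} and the geometric proof of \citet{Pol}. It gives the shape and position of the front, whereas the control problem only asks which state prevails.

We keep the two bounds on the predator and replace the rest of the argument by a direct one. Its main tool is a compactly supported subsolution, an idea that goes back to \citet{AW}. The integral condition under which we use it is the known criterion for invasion; see \citet[Lemma 2.4]{DP} and \citet[Section 2.1]{HR}. We claim no new result on scalar equations, and we use none of these results. The economy comes from three choices. A small constant forcing term makes the subsolution strict, so that it can be translated and compared with the solution at a first contact point. The same subsolution, placed under one minus the prey density, proves extinction. Finally, the extinction threshold is treated as the invasion threshold for a zero conversion rate.

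Section \ref{sec:results} states the results, of which theorem \ref{th:main} is the main one. Section \ref{sec:discussion} compares our argument with the original. The proofs are in section \ref{sec:proofs}.

\section{Model and main results}\label{sec:results}

\subsection{Mathematical model}

In dimensionless variables, the prey density $u$ and the predator density $v$ satisfy
\begin{equation}\label{sys}
\left\{\begin{aligned}
u_t&=u_{xx}+u(1-u)-\frac{Euv}{1+Ehu},\\
v_t&=d\,v_{xx}+r\Big(v(1-v)+\alpha\frac{Euv}{1+Ehu}\Big),
\end{aligned}\right.\qquad t>0,\ x\in\R .
\end{equation}
Here $d>0$ and $r>0$ are the relative diffusion and growth rates of the predator, $\alpha\ge0$ is the conversion rate, and $h>0$. We assume throughout that $E>1$, so that the prey-free state $(0,1)$ is linearly stable. The initial conditions are
\begin{equation}\label{CI}
u(0,\cdot)=u_0,\quad 0\le u_0\le1,\quad u_0(-\infty)=1,\quad u_0(+\infty)=0,\qquad v(0,\cdot)=1 .
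\end{equation}
We take $u_0$ continuous; footnote \ref{fn} covers measurable data.

We use the standard existence and uniqueness of bounded classical solutions, and the weak maximum principle \citep{PW}: if $z$ and $b$ are bounded on $[0,T]\times\R$, $D>0$, $z_t-Dz_{xx}\ge bz$ and $z(0,\cdot)\ge0$, then $z\ge0$. Applied to a difference, this is the comparison principle for scalar equations.

\subsection{Main results}

\begin{de}
We speak of \emph{extinction} if $u(t,x)\to0$ as $t\to+\infty$ for every $x$, of \emph{uniform extinction} if this limit is uniform on $\R$, and of \emph{invasion} if extinction fails.
\end{de}

The statements below are those of \citet{MCBS}, numbered 2.1 to 2.7 in the arXiv version.

\subsubsection{Analysis of the associated ODE system}

The ODE system is \eqref{sys} without diffusion, with $0<u(0)\le1\le v(0)$.

\begin{theo}\label{th:ode}
There are unique numbers $h^*(E,\alpha)\le h^{**}(E,\alpha)$ with the following properties.
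\begin{itemize}
\item[(i)] If $h<h^*$, the ODE system has no positive equilibrium and $u(t)\to0$. If $h>h^*$, it has exactly two, $(\widehat u,\widehat v)$ and $(u^*,v^*)$, with $\widehat u<u^*$.
\item[(ii)] The first of these is unstable. If $h>h^{**}$, the second is asymptotically stable for all $r$. If $h^*<h<h^{**}$, there is $r_c>0$ such that it is unstable for $r<r_c$ and asymptotically stable for $r>r_c$.
\end{itemize}
Moreover $h^*<h^{**}$ if $\alpha>0$, and $h^*=h^{**}$ if $\alpha=0$.
\end{theo}

\begin{remark}
The original statement has $h^*<h^{**}$ for all $\alpha\ge0$. The last sentence of the theorem corrects this in the decoupled case $\alpha=0$.
\end{remark}

\begin{properties}\label{pr:ode}
The threshold $h^*$ increases strictly with $E$ and with $\alpha$, and tends to $+\infty$ with $\alpha$. Furthermore
$$h^*(E,0)=h_1(E):=\frac1E\Big(2E-1+2\sqrt{E(E-1)}\Big),$$
$$\lim_{E\to1}h^*=\begin{cases}1+\alpha&\text{if }\alpha<1,\\ 2\sqrt\alpha&\text{if }\alpha\ge1,\end{cases}
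\qquad \lim_{E\to+\infty}h^*=2+2\sqrt{1+\alpha}.$$
\end{properties}

\subsubsection{Analysis of the PDE system}

Set
$$\overline v=1+\frac{\alpha E}{1+Eh},\qquad f_\alpha(s)=s(1-s)-\overline v\,\frac{Es}{1+Ehs},$$
and let $w_\alpha$ be the solution of
\begin{equation}\label{scalar}
w_t=w_{xx}+f_\alpha(w),\qquad w(0,\cdot)=u_0 .
\end{equation}
The maximum principle, applied in turn to $u$, $v$, $1-u$, $v-1$ and $\overline v-v$, gives $0\le u\le1\le v\le\overline v$. Hence $f_\alpha(u)\le u_t-u_{xx}\le f_0(u)$, and by comparison
\begin{equation}\label{sandwich}
0\le w_\alpha\le u\le w_0\le1 .
\end{equation}
The functions $w_\alpha$ and $w_0$ are the subsolution $\underline u$ and the supersolution $\overline u$ of \citet{MCBS}.

\begin{theo}\label{th:unif}
If $h<h_1(E)$, then $u(t,x)\le e^{-\eta t}$ for some $\eta>0$. In particular, extinction is uniform.
\end{theo}

The next statement contains both the extinction theorem and the invasion theorem of that paper.

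\begin{theo}\label{th:main}
For each $E>1$ and $\alpha\ge0$, there is a unique $h^+(E,\alpha)>h^*(E,\alpha)$ such that, as $t\to+\infty$:
\begin{itemize}
\item if $h<h^+$, then $w_\alpha(t,x)\to0$ for every $x$;
\item if $h>h^+$, then $w_\alpha(t,x)\to\mu$ for every $x$, where $\mu\in(0,1)$ is the larger root of $(1-s)(1+Ehs)=E\overline v$.
\end{itemize}
Put $h^-(E)=h^+(E,0)$, so that $h^-(E)>h_1(E)$. For the system \eqref{sys}--\eqref{CI}, whatever $d$ and $r$, extinction occurs if $h<h^-(E)$ and invasion occurs if $h>h^+(E,\alpha)$.
\end{theo}

\begin{properties}\label{pr:pde}
The threshold $h^+$ increases strictly with $E$ and with $\alpha$, and tends to $+\infty$ with $\alpha$. Furthermore
$$\lim_{E\to+\infty}h^+(E,\alpha)=\frac83\Big(1+\sqrt{1+\tfrac34\alpha}\Big).$$
The threshold $h^-$ increases from $1$ to $16/3$ as $E$ runs through $(1,+\infty)$.
\end{properties}

\section{Conclusion and discussion}\label{sec:discussion}

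\subsection{Summary of the simplifications}

The original proof of theorem \ref{th:main} first invokes the existence and global stability of a wave, and relates the sign of its speed to a potential. It then locates $h^-$ by computing this potential, differentiating it in $h$ and along the curve $h=h_1(E)$, and applying two logarithmic inequalities. Lastly, it obtains $h^+$ from a change of parameters and an implicit equation, which requires the regularity, monotonicity and boundedness of $h^-$.

Here the first part is replaced by lemma \ref{lem}, whose proof takes two paragraphs. The lemma bounds the solution from below at each finite time. We therefore never pass to a limiting steady state, and need neither parabolic compactness, nor a classification of steady states, nor the strong maximum principle. The other two parts are replaced by the observation that $f_\alpha$ increases with $h$. The potential is not computed, and the strict inequality $h^+>h^*$ comes with the construction.

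\subsection{Biological interpretation}

The proof shows that the outcome is decided by a bounded patch. If $h<h^-$, a wide enough region that is nearly free of prey expands in both directions. If $h>h^+$, the same is true of a wide enough region with prey density near or above $\mu$. The conclusions on extinction and invasion therefore also hold for compactly supported $u_0$, provided, for invasion, that $u_0$ contains such a region. Like the original theorem, ours does not decide the fate of the prey in the transition zone $h^-\le h\le h^+$.

\section{Proofs}\label{sec:proofs}

Write $a=1/E\in(0,1)$ and
$$\Theta(s)=\frac{s}{a+hs},\quad A(s)=(1-s)(a+hs),\quad B(s)=1+\alpha\Theta(s),\quad H=A-B .$$
The reaction terms of \eqref{sys} are $\Theta(u)(A(u)-v)$ and $rv(B(u)-v)$. The function $B$ is nondecreasing on $[0,1]$, and $B(1)=\overline v$. We abbreviate $f_\alpha$ to $f$, so that
$$f(s)=\Theta(s)\big(A(s)-\overline v\big)=s(1-s)-\Big(1+\frac{\alpha}{a+h}\Big)\frac{s}{a+hs},$$
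and we set $F(s)=\int_0^sf$. The following monotonicity can be read off these formulas.
\begin{itemize}
\item[(M)] For $0<s<1$, both $H(s)$ and $f(s)$ increase strictly with $h$ and with $a$, and decrease strictly with $\alpha$. The same then holds for $F(s)$, $0<s\le1$.
\end{itemize}

\subsection{Proof of theorem \ref{th:ode}}

\paragraph{Step 1. The threshold $h^*$.}
The number $\max_{[0,1]}H$ depends continuously on $h$. It is negative for $h\le a$, since then $A\le a<1$, and positive for large $h$. So it vanishes at some $h^*>a$. As $H(0)$ and $H(1)$ are always negative, (M) gives
\begin{equation}\label{dichH}
H<0\text{ on }[0,1]\ \text{ if }h<h^*,\qquad \max_{[0,1]}H>0\ \text{ if }h>h^* .
\end{equation}
For $h>a$, the parabola $A$ has its maximum $(h+a)^2/(4h)$ at $\sigma=(h-a)/(2h)\in(0,1)$. When $\alpha=0$, this maximum equals $1$ at $h=h^*$. Hence $h^*(E,0)=2-a+2\sqrt{1-a}=h_1(E)$.

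Only this step is needed for theorems \ref{th:unif} and \ref{th:main}.

\paragraph{Step 2. Proof of (i).}
The positive equilibria are the points $(s,B(s))$ with $0<s<1$ and $H(s)=0$. If $h<h^*$, there are none. We then eliminate $v$ from the growth rates, as in the exclusion argument of \citet{Vol}. Since $0<u\le1\le v\le\max(v(0),\overline v)$,
$$\frac{d}{dt}\Big(a\ln u+hu-\frac1r\ln v\Big)=H(u)\le\max_{[0,1]}H<0,$$
and this forces $u(t)\to0$.

If $h>h^*$, we count the roots of a cubic, here and in step 3, as \citet{MCBS} do. The polynomial $(a+hs)H(s)$ is positive near $-\infty$, negative at $0$ and $1$, and positive somewhere in $(0,1)$. It therefore has one negative root and two simple roots $\widehat u<u^*$ in $(0,1)$, with $H'(\widehat u)>0>H'(u^*)$.

\paragraph{Step 3. Proof of (ii).}
At a positive equilibrium, the Jacobian matrix has determinant $-rB\Theta H'$ and trace $\Theta A'-rB$. Thus $(\widehat u,\widehat v)$ is a saddle. The point $(u^*,v^*)$ is asymptotically stable for $r>r_c$ and unstable for $r<r_c$, where $r_c=\Theta(u^*)A'(u^*)/v^*$ has the sign of $\sigma-u^*$.

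Since $A'(\widehat u)>B'(\widehat u)\ge0$, we have $\widehat u<\sigma$. So $u^*-\sigma$ has the sign of $H(\sigma)$, which is that of
$$Q(h)=4h(h+a)H(\sigma)=(h+a)^3-4h(h+a)-4\alpha(h-a).$$
This monic cubic satisfies $Q(0)>0>Q(a)$. It has one negative root, one in $(0,a)$, and a last one $h^{**}>a$, where it changes from negative to positive. Finally, let $h=h^*$, so that $\max_{[0,1]} H=0$. If $\alpha=0$, this maximum is attained at $\sigma$, and $h^*=h^{**}$. If $\alpha>0$, it is not, because $H'(\sigma)=-B'(\sigma)\ne0$. Then $Q(h^*)<0$ and $h^*<h^{**}$.\qed

\subsection{Proof of theorem \ref{th:unif}}

If $h<h_1(E)$, then \eqref{dichH} with $\alpha=0$ gives $A<1$ on $[0,1]$. Hence $f_0(s)\le-\eta s$ on $[0,1]$ for some $\eta>0$. Thus $u_t-u_{xx}\le-\eta u$, and $u\le e^{-\eta t}$ by comparison.\qed

\subsection{Proof of theorem \ref{th:main}}

\begin{lemma}\label{lem}
Let $g$ be $C^1$ in a neighborhood of $[0,1]$, and let $m\in(0,1)$ satisfy
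\begin{equation}\label{area}
g(m)>0,\qquad \int_s^m g>0\quad\text{for }0\le s<m .
\end{equation}
There exist $\ell,c>0$ with the following property. If $0\le w\le1$ solves $w_t=w_{xx}+g(w)$ and $w(0,\cdot)>m$ on $[y-\ell,y+\ell]$, then $w(t,x)>m$ whenever $|x-y|\le ct$.
\end{lemma}

\begin{proof}
The mean value of $g$ over $[s,m]$, taken to be $g(m)$ at $s=m$, is continuous in $s$ and positive on $[0,m]$. So, for some small $\delta>0$, it is at least $2\delta$ on $[-\delta,m]$. Let $\varphi$ solve
$$\varphi''+g(\varphi)=\delta,\qquad\varphi(0)=m,\quad\varphi'(0)=0 .$$
This function is even and $\varphi''(0)<0$. As long as $-\delta\le\varphi\le m$,
$$\tfrac12\varphi'^2=\int_\varphi^m(g-\delta)\ge\delta(m-\varphi).$$
Hence $\varphi$ decreases to the right of $0$, its slope stays away from zero once it has left $m$, and it reaches $-\delta$ at a finite point $\ell$. Choose $c>0$ with $c|\varphi'|<\delta$ on $[-\ell,\ell]$.

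Fix a speed $k\in[-c,c]$ and set
$$z(t,\xi)=w(t,y+kt+\xi)-\varphi(\xi),\qquad t\ge0,\ |\xi|\le\ell .$$
Then $z>0$ for $t=0$ and for $\xi=\pm\ell$. Suppose that $z$ vanishes somewhere, and take a zero with the smallest $t$. There $z_t\le0$, $z_\xi=0$ and $z_{\xi\xi}\ge0$. In particular $w=\varphi$ and $w_x=\varphi'$ at this point, so
$$0\ge z_t-z_{\xi\xi}=g(\varphi)+k\varphi'+\varphi''=\delta+k\varphi'>0,$$
a contradiction. Thus $z>0$ everywhere, and $\xi=0$ gives $w(t,y+kt)>m$.
\end{proof}

\paragraph{Step 1. The threshold $h^+$.}
The function
$$\frac{F(s)}{s^2}=\int_0^1\tau\,\frac{A(\tau s)-\overline v}{a+h\tau s}\,d\tau$$
is continuous in $(h,s)$ up to $s=0$, where it is negative. Consider its maximum over $s\in[0,1]$. At $h=h^*$ this maximum is negative, because $A-\overline v\le H\le0$ and $A(0)<\overline v$. For large $h$ it is positive, because $F(1)\to1/6$. So it vanishes at some $h^+>h^*$, and is then attained at some $s>0$. By (M),
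\begin{equation}\label{dichF}
F<0\text{ on }(0,1]\ \text{ if }h<h^+,\qquad\max_{[0,1]}F>0\ \text{ if }h>h^+ .
\end{equation}

\paragraph{Step 2. The case $h<h^+$.}
Choose $\rho\in(0,1)$ with $f<0$ on $(0,\rho]$. As $\max_{[\rho,1]}F<0=F(0)$, every small $\varepsilon>0$ satisfies
$$f(\varepsilon)<0,\qquad F(s)<F(\varepsilon)\quad\text{for }\varepsilon<s\le1 .$$
This is \eqref{area} for $g(s)=-f(1-s)$ and $m=1-\varepsilon$. Apply the lemma to $w=1-w_\alpha$, with $y$ far to the right.\footnote{\label{fn}Here and in step 3, we can arrange that $w(0,\cdot)\ge m'>m$ on a neighborhood of $[y-\ell,y+\ell]$. If $u_0$ is only measurable, $w$ still differs by $O(t)$ from the solution of the heat equation with the same data. So $z>0$ for all small $t>0$, and the proof of the lemma applies unchanged.} For each $x$ we obtain $w_\alpha(t,x)<\varepsilon$ for all large $t$. Hence $w_\alpha(t,x)\to0$.

\paragraph{Step 3. The case $h>h^+$.}
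On $(0,1]$, $f$ has the sign of the concave quadratic $A-\overline v$. This quadratic is negative at $0$ and $1$, and positive somewhere in between by \eqref{dichF}. Let $\theta<\mu$ be its roots. Then $F$ decreases on $[0,\theta]$, increases on $[\theta,\mu]$ and decreases on $[\mu,1]$, so $F(\mu)>0$. Every $m<\mu$ close to $\mu$ therefore satisfies \eqref{area} with $g=f$. The lemma, with $y$ far to the left, gives $\liminf_{t\to+\infty}w_\alpha(t,x)\ge\mu$ for every $x$. On the other hand, $w_\alpha$ lies below the solution of $\dot q=f(q)$, $q(0)=1$, which decreases to $\mu$. Hence $w_\alpha(t,x)\to\mu$.

\paragraph{Conclusion.}
These two behaviors determine $h^+$ uniquely. By \eqref{sandwich}, $u\le w_0\to0$ if $h<h^+(E,0)$, and $u\ge w_\alpha\to\mu>0$ if $h>h^+(E,\alpha)$.\qed

\subsection{Proofs of properties \ref{pr:ode} and \ref{pr:pde}}

We treat the two thresholds together. Let $(G,h_G)$ denote either $(H,h^*)$ or $(F,h^+)$. By construction, $h>h_G$ if and only if $G$ takes a positive value in $(0,1)$. At $h=h_G$, we have $G\le0$ on $[0,1]$ and $G(s_0)=0$ for some $s_0\in(0,1)$; for $G=F$, the point $s_0=1$ is excluded by $f(1)<0$. In both cases $A(s_0)\ge1$, since $H(s_0)=0$ or $f(s_0)=0$. Hence
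\begin{equation}\label{contact}
s_0\ge(1-a)/h_G .
\end{equation}
The identity $h^*(E,0)=h_1(E)$ was obtained with the construction of $h^*$.

\begin{itemize}
\item {\bf Monotonicity.} If we increase $a$ or decrease $\alpha$ at fixed $h=h_G$, then $G(s_0)$ becomes positive by (M). So the threshold decreases strictly.

\item {\bf Limit as $\alpha\to+\infty$.} Fix $h$. If $\alpha\ge h(a+h)$, then
$$H(s)\le a-1+hs-\frac{\alpha s}{a+h}<0\quad\text{on }[0,1],$$
and therefore $h<h^*<h^+$.

\item {\bf Limits as $E\to+\infty$.} As $a\downarrow0$, the functions $H$ and $F$ decrease to
$$H^0(s)=h\Big(s(1-s)-\frac{h+\alpha}{h^2}\Big),\qquad F^0(s)=s\Big(\frac s2-\frac{s^2}3-\frac{h+\alpha}{h^2}\Big),$$
locally uniformly in $s\in(0,1]$ and $h>0$. These limits take positive values for large $h$. So $h_G$ stays bounded, and increases to a finite limit. By \eqref{contact}, $s_0$ stays away from $0$. At the limiting value of $h$, the function $G^0$ is thus nonpositive on $(0,1]$ and has a zero there. It follows that $(h+\alpha)/h^2$ equals $\max s(1-s)=1/4$ for $h^*$, and $\max(s/2-s^2/3)=3/16$ for $h^+$. Solving for $h>0$ gives the stated limits.

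\item {\bf Limits as $E\to1$.} As $a\uparrow1$, $G$ increases to its value at $a=1$. So $h>\lim_{E\to1}h_G$ if and only if, for $a=1$, $G$ takes a positive value in $(0,1)$. With $a=1$ and $\zeta=1+hs$,
$$H(s)=s\Big(h-\zeta-\frac\alpha\zeta\Big),\qquad f_0(s)=\frac{s^2(h-\zeta)}{\zeta}.$$
The restriction $s<1$ is automatic when $\zeta<h$. Hence $\lim_{E\to1}h^*=\inf_{\zeta>1}(\zeta+\alpha/\zeta)$, which is $1+\alpha$ for $\alpha<1$ and $2\sqrt\alpha$ for $\alpha\ge1$. Finally, $f_0$ is negative on $(0,1)$ if $h\le1$, and positive for small $s>0$ if $h>1$. Hence $\lim_{E\to1}h^-=1$.\qed
\end{itemize}

\end{document}
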